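\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question*}{Question}

\newcommand{\cG}{\mathcal{G}}

\title{A short proof of the polynomial version of Cereceda's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many single-vertex recolourings are needed to pass between two proper $k$-colourings of a $d$-degenerate graph on $n$ vertices? Cereceda conjectured that $O(n^2)$ suffice whenever $k\ge d+2$. Bousquet and Heinrich obtained the bound $(Cn)^{d+1}$ in this range, the bound $C_\varepsilon n^{\lceil 1/\varepsilon\rceil}$ for $k\ge(1+\varepsilon)(d+2)$, and the bound $Cn^2$ for $k\ge\frac32(d+1)$.

We give a short, self-contained proof of all three bounds in a slightly stronger form: for every integer $s\ge2$, if $k\ge(1+\frac1s)(d+1)$ then $24n^s$ recolourings suffice. The argument is an induction whose cost obeys Pascal's rule.
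\end{abstract}

\section{Introduction}

In a reconfiguration problem one moves between the solutions of an instance by small changes, and asks whether every solution can be reached and how quickly. The surveys~\cite{Heuvel,Nishimura} describe the area. This note concerns the second question, for colourings of degenerate graphs.

\paragraph{Graph recolouring.}
All colourings are proper, and $n$ is the number of vertices of the graph $G$ under discussion. We write $\cG(G,k)$ for the graph on the $k$-colourings of $G$ in which an edge corresponds to changing the colour of one vertex. We say that $G$ is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours.

For such a graph, $\cG(G,k)$ is connected when $k\ge d+2$~\cite{CHJ,DFFV}. Cereceda~\cite{Cereceda} conjectured that its diameter is then $O(n^2)$, and proved this for $k\ge2d+1$. Chordal graphs show that the exponent $2$ cannot be lowered~\cite{BJLPP}. For $k\ge 2d+2$, Bousquet and Perarnau~\cite{BP} gave a linear bound. The first polynomial bound for every fixed $d$ and all $k\ge d+2$ is the main theorem of~\cite{BH}.

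\begin{theorem}[Bousquet and Heinrich~\cite{BH}]\label{thm:BH}
There are an absolute constant $C$, and constants $C_\varepsilon$ depending only on $\varepsilon$, such that for every $d$-degenerate graph $G$ the diameter of $\cG(G,k)$ is at most:
\begin{itemize}
\item $Cn^2$ when $k\ge\frac32(d+1)$;
\item $C_\varepsilon n^{\lceil1/\varepsilon\rceil}$ when $0<\varepsilon<1$ and $k\ge(1+\varepsilon)(d+2)$;
\item $(Cn)^{d+1}$ when $k\ge d+2$.
\end{itemize}
\end{theorem}

Feghali~\cite{Feghali} reproved the third point, with the bound $O(2^dn^{d+1})$, in his work on graphs of bounded maximum average degree. Recently Zheng and Lu~\cite{ZL} extended his method to several spare colours. They recover all the exponents of Theorem~\ref{thm:BH}, but with constants that depend on $d$ and $k$, and they quote their base case from~\cite{BH}.

\paragraph{Our result.}
We prove the following statement, using no earlier result.

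\begin{theorem}\label{thm:main}
Let $s\ge2$ be an integer and let $G$ be $d$-degenerate. If $k\ge(1+\frac1s)(d+1)$, then $\cG(G,k)$ has diameter at most $24n^s$.
\end{theorem}

Taking $s=2$, $s=\lceil1/\varepsilon\rceil$ and $s=d+1$ gives the three points of Theorem~\ref{thm:BH}, with $C=C_\varepsilon=24$. This leaves out only the third point for $d=0$, where $G$ has no edges and the diameter is at most $n$. Figure~\ref{fig:summary} compares the bounds.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & $k\ge\frac32(d+1)$ & $k\ge(1+\varepsilon)(d+2)$ & $k=d+2$\\
\hline
Bousquet and Heinrich~\cite{BH} & $Cn^2$ & $C_\varepsilon n^{\lceil1/\varepsilon\rceil}$ & $(Cn)^{d+1}$\\
Feghali~\cite{Feghali} & -- & -- & $C2^dn^{d+1}$\\
Zheng and Lu~\cite{ZL} & $C_{d,k}n^2$ & $C_{d,k}n^{\lceil1/\varepsilon\rceil}$ & $C_{d}n^{d+1}$\\
Theorem~\ref{thm:main} & $24n^2$ & $24n^{\lceil1/\varepsilon\rceil}$ & $24n^{d+1}$\\
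\hline
\end{tabular}
\caption{Upper bounds on the diameter of $\cG(G,k)$ for $d$-degenerate graphs.}
\label{fig:summary}
\end{figure}

The framework of the proof is inherited. From~\cite{BH} we take the list formulation, the treatment of vertices and colours in batches, and the observation that a greedily chosen colour class can be deleted together with its colour. From~\cite{Feghali,ZL} we take the removal of prescribed colours as the statement to prove by induction, and the way a diameter bound follows from it. The opening step of Lemma~\ref{lem:base} is a standard greedy count, in the spirit of~\cite{Feghali10}.

The simplification lies in how colours are removed. The earlier proofs sweep through the graph while maintaining an invariant. In~\cite{BH} each stage exchanges one ``full'' set of colours for another, possibly overlapping it, which takes a separate lemma. In~\cite{Feghali,ZL} each stage brings the unwanted colours back, frees some others, and then removes the unwanted colours a second time. We choose auxiliary colours that the first few vertices do not use, and free them by the induction hypothesis itself. There is then no invariant to maintain and nothing to exchange or restore, and the induction step takes three moves (Lemma~\ref{lem:clear}). The base case uses the same greedy operation as the induction step, so the look-ahead argument of~\cite{BH,BP} is not needed either.

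\paragraph{Further work and open problems.}
We do not improve the exponents of Theorem~\ref{thm:BH}. To our knowledge Cereceda's conjecture is still open, as is the following weakening.

\begin{question*}
Is there an absolute constant $c$ such that $\cG(G,d+2)$ has diameter $O_d(n^c)$ for every $d$-degenerate graph $G$?
\end{question*}

\section{Proof of the polynomial bound}

Here is the idea when $k=d+2$. We wish to remove a colour $c$ from the graph. Pick a colour $t$ different from $c$ and from the colour of the first vertex. Leaving that vertex alone, remove $t$ from all the others, by induction on $n$. Now $t$ is unused, so we can give it greedily to as many vertices as will take it, in order. Each remaining vertex has an earlier neighbour coloured $t$. The remaining vertices therefore form a $(d-1)$-degenerate graph coloured with $d+1$ colours, and we remove $c$ from them by induction on $d$. Lists serve to record the constraints imposed by the vertices left alone. With $a$ spare colours, we treat $a$ vertices and $a$ colours at once.

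From now on the vertices of $G$ are linearly ordered, and subgraphs inherit the order. The \emph{parents} of a vertex $v$ are its earlier neighbours, and $p(v)$ is their number. Colours are positive integers. Given a list $L(v)$ of colours for each vertex $v$, an \emph{$L$-colouring} gives each vertex a colour from its list, and $\cG(G,L)$ is the reconfiguration graph of the $L$-colourings. As in~\cite{BH}, the lists are \emph{$a$-feasible} if
\[
|L(v)|\ge p(v)+a+1\qquad\text{for every vertex }v.
\]
A \emph{palette} is any set of colours containing all the lists. It may include colours that lie in no list.

\begin{theorem}\label{thm:list}
Let $a,s\ge1$ be integers, and let $L$ be $a$-feasible with a palette of size $(s+1)a$. Put $m=\lceil n/a\rceil$ and $b=\min(a,n)$. Then $\cG(G,L)$ has diameter at most $(4b+2)\binom{m+s}{s-1}n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
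If $n\le2$ then three steps suffice, so assume $n\ge3$. Order the vertices so that $p(v)\le d$ for all $v$, and put $a=k-d-1$. The hypothesis says that $sa\ge d+1$, so $a\ge1$ and $k\le(s+1)a$. The lists $L(v)=\{1,\dots,k\}$ are $a$-feasible, and Theorem~\ref{thm:list} applies. We have
\[
\binom{m+s}{s-1}=(m+2)\prod_{i=2}^{s-1}\Bigl(1+\frac{m+1}{i}\Bigr)\le(m+2)\,n^{s-2},
\]
since $1+\frac{m+1}2\le\frac{n+3}2\le n$. Also $(4b+2)(m+2)\le6b(\frac na+3)\le24n$, and the bound follows.
\end{proof}

We turn to Theorem~\ref{thm:list}. A \emph{pass} is a recolouring sequence in which no vertex changes colour twice, so it has at most $n$ steps. To \emph{clear} a set of colours is to reach an $L$-colouring that uses none of them.

Let $T$ be a set of colours. Scan the vertices in order, and assign to each vertex $v$ the smallest colour of $L(v)\cap T$ not yet assigned to a parent of $v$, if there is one. Let $G_T$ be the subgraph induced by the vertices that are assigned nothing, with lists $L_T(v)=L(v)\setminus T$. The assignment depends only on the ordered graph $G$, on $L$ and on $T$. To \emph{flood} $T$ is to recolour each vertex outside $G_T$ with its assigned colour.

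\begin{lemma}\label{lem:flood}
If $L$ is $a$-feasible for $G$, then $L_T$ is $a$-feasible for $G_T$. Once $T$ has been cleared, it can be flooded in one pass. After that, $G_T$ is $L_T$-coloured, and every recolouring of $G_T$ within the lists $L_T$ is valid in $G$.
\end{lemma}

\begin{proof}
If $v$ is in $G_T$, every colour of $L(v)\cap T$ was assigned to a parent of $v$. So in passing to $G_T$, the vertex $v$ loses at least as many parents as colours, and feasibility is preserved. Adjacent vertices are never assigned the same colour, so flooding an unused set creates no conflict. Afterwards the vertices outside $G_T$ have colours in $T$, while those of $G_T$ have colours outside $T$.
\end{proof}

Thus after flooding $T$ we may set the recoloured vertices aside and continue in $G_T$, with $T$ removed from the palette. Our base case is a palette of $2a$ colours.

\begin{lemma}\label{lem:base}
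Let $L$ be $a$-feasible with a palette $P$ of size $2a$. From any $L$-colouring, any set $S\subseteq P$ of $a$ colours can be cleared in at most $2\min(a,n)$ passes.
\end{lemma}

\begin{proof}
We first show that, for any $a$-feasible lists contained in $P$, a single colour $t$ can be cleared in one pass. From $2a\ge|L(v)|\ge p(v)+a+1$ we get $a\ge p(v)+1$, and hence $|L(v)|\ge2p(v)+2$. Let $\alpha$ be the current colouring. Going through the vertices in order, we can therefore choose $\gamma(v)\in L(v)$ different from $t$ and from $\alpha(u)$ and $\gamma(u)$ for every parent $u$ of $v$. Now give the vertices their colours in $\gamma$, from the last to the first. When $v$ is treated, its parents are coloured by $\alpha$ and its other neighbours by $\gamma$, so no conflict arises.

As long as a vertex remains, pick a colour $t\notin S$ in the list of the first remaining vertex; this is possible because that list has more than $a$ colours. Clear $\{t\}$, flood it, and continue in the remaining graph by Lemma~\ref{lem:flood}. Each round takes two passes, removes the first vertex, and removes a colour of $P\setminus S$ from all lists. So there are at most $\min(a,n)$ rounds, and every vertex ends with a colour outside $S$.
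\end{proof}

The next lemma is the induction outlined at the start of this section.

\begin{lemma}\label{lem:clear}
Let $s\ge1$ and $m\ge0$, and suppose that $n\le ma$ and $\min(a,n)\le b$. Let $L$ be $a$-feasible with a palette $P$ of size $(s+1)a$. From any $L$-colouring, any set $S\subseteq P$ of $a$ colours can be cleared in at most $h(m,s)-1$ passes, where
\[
h(m,s)=(2b+1)\binom{m+s-1}{m}.
\]
\end{lemma}

\begin{proof}
Fix $a$ and $b$, and use induction on $m+s$. If $m=0$ there are no vertices, and the case $s=1$ is Lemma~\ref{lem:base}. Otherwise let $U$ consist of the first $a$ vertices, or of all vertices if $n<a$. Since $|P|\ge3a$, there is a set $T\subseteq P\setminus S$ of $a$ colours, none of which currently appears on $U$. We make three moves.
\begin{enumerate}
\item \emph{Clear $T$.} Keep the colours on $U$ fixed, and delete from the list of every other vertex the colours of its neighbours in $U$. These neighbours are parents, so the new lists are $a$-feasible for $G-U$, a graph with at most $(m-1)a$ vertices. By induction, at most $h(m-1,s)-1$ passes clear $T$ from $G-U$, and hence from $G$.
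\item \emph{Flood $T$.} This takes one pass.
\item \emph{Clear $S$ from $G_T$.} By Lemma~\ref{lem:flood}, the lists $L_T$ are $a$-feasible. Their palette $P\setminus T$ has size $sa$ and contains $S$. By induction, at most $h(m,s-1)-1$ passes suffice.
\end{enumerate}
The vertices outside $G_T$ have colours in $T$, so $S$ is now cleared from $G$. By Pascal's rule, the number of passes is at most $h(m-1,s)+h(m,s-1)-1=h(m,s)-1$.
\end{proof}

It remains to lead all colourings to the same place.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Split the palette into sets $T_0,\dots,T_s$ of $a$ colours each, and start from any $L$-colouring. For $j=s,s-1,\dots,1$ in turn, clear $T_j$ from the remaining graph, flood it, and set the flooded vertices aside. At stage $j$ the lists are $a$-feasible with palette $T_0\cup\dots\cup T_j$, so the stage takes at most $h(m,j)$ passes by Lemmas~\ref{lem:flood} and~\ref{lem:clear}. At the end no vertex remains, since its list would have more than $a$ colours and lie in $T_0$.

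Every vertex thus receives its final colour in a flood, and the floods do not depend on the starting colouring. Hence all $L$-colourings reach one and the same colouring, in at most
\[
\sum_{j=1}^{s}h(m,j)=(2b+1)\binom{m+s}{s-1}
\]
passes. Each pass has at most $n$ steps, so the diameter is at most $2n$ times this number.
\end{proof}

\end{document}
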